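\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EX}{\mathbb E_X}
\newcommand{\EE}{\mathbb E_{\mathsf E}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Od}{\Omega_\downarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
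\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{A Short Proof of the FKN Formula for the Spin Boson Model\\
and of its Consequences for Ground States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the Feynman--Kac--Nelson (FKN) formula of Hasler,
Hinrichs and Siebert for the spin boson model in a magnetic field. It consists of
a Dyson series, one differentiation of an exponential vector, and monotone
convergence. We then recover their formula for the derivatives of the ground state
energy from Cauchy's estimates. Finally, an elementary moment inequality for the
spin process shows that, without magnetic field, a ground state exists whenever
$|\lambda|\,\|\omega^{-1/2}v\|_2<1$. No regularity of the dispersion relation
$\omega$ or the form factor $v$ is needed.
\end{abstract}

\section{Introduction}

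The spin boson model couples a two-level system linearly to a quantized Bose field.
Hasler, Hinrichs and Siebert \cite{HHS} proved an FKN formula for this model with
a constant magnetic field. It writes every matrix element of the semigroup as an
average over a spin path and a Euclidean Gaussian field. From it they obtained the
derivatives of the ground state energy with respect to the magnetic field, and the
existence of ground states for weak, infrared-singular coupling. In this paper, we
give short proofs of the formula and of both consequences. The proofs use no result
of \cite{HHS} or of its companion papers \cite{HHSa,HHSb}.

Path integrals for this model have a long history, see
\cite{SD,Spohn,Abd,HHL}. The proof in \cite{HHS} follows Nelson's method. It
establishes the Markov property of the Euclidean field, cuts off the field operator,
applies the Trotter formula, and then removes the time discretization and the cutoff.
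Later work treats more general models and keeps the field in Fock space. Hinrichs
and Polzer \cite{HP} use the Chernoff product formula. Fr\"ohlich and Hinrichs
\cite{FH} use flow equations and Stieltjes integrals against the spin process. Both
rely on norm bounds from \cite{GMM} for exponentials of creation and annihilation
operators damped by the free semigroup.

Our proof needs none of these tools. For a fixed spin path, the FKN weight is the
exponential of a Gaussian variable, so it maps an exponential vector to a multiple
of an exponential vector. One differentiation shows that the projection of this
vector to time $t$ solves the heat equation along the path. The Dyson series in the
spin flip then performs the average over paths. The two devices are known
separately. Reading a Dyson series as a Poisson expectation is classical, cf.\
\cite{SD,AN}, and exponential vectors are used for Feynman--Kac formulas in
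\cite{GMM,FH}.

Ground states for weak infrared-singular coupling were first constructed by Hasler
and Herbst \cite{HH}. The proof in \cite{HHS} introduces a boson mass and combines
the derivative formula with a compactness theorem \cite{HHSa} and a susceptibility
bound \cite{HHSb}. That bound in turn requires lattice correlation inequalities and
a continuum limit. A simpler route goes through quotients of partition functions
\cite{HHL,BHKP,HP}. The closest work here is \cite{HP}, and we claim no novelty for
using such quotients to reduce existence to a bound on the two-point function. Our
contribution is a proof of that bound in a few lines, directly in the continuum. It
rests on an inequality of the form of Newman's Gaussian inequality \cite{New}, which
for the free spin process holds by inspection. The iteration that follows is the
familiar mean-field argument, cf.\ \cite{Sim80,BFS}. For transverse-field models, a
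comparable mean-field bound was recently derived from the Ding--Song--Sun and
Brascamp--Lieb inequalities \cite{MW}.

Section~\ref{sec:model} defines the model and states the FKN formula and the results
on the ground state energy. They are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:gs} treats the existence of ground states.
Appendix~\ref{app} collects the textbook facts on exponential vectors that we use.

\subsubsection*{General Notation}
Inner products are antilinear in the first entry, and $\cD(A)$ is the domain of $A$.
We write $\fh=L^2(\R^d)$. The bosonic Fock space over $\fh$ is $\cF=\cF(\fh)$, with
vacuum $\Omega$. The operators $a$, $a^\dagger$, $\Gamma$ and $\dG$ have their usual
meaning, and $\varphi(f)$ is the closure of $(a(f)+a^\dagger(f))/\sqrt2$. The
exponential vectors are $\eps(f)=\bigoplus_{n\ge0}f^{\otimes n}/\sqrt{n!}$.

\section{Model and Results}\label{sec:model}

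\subsection{Spin Boson Model with External Magnetic Field}

\begin{hyp}\label{hA}
The function $\omega:\R^d\to[0,\infty)$ is measurable with $\omega>0$ almost
everywhere, and $v,\ \omega^{-1/2}v\in\fh$.
\end{hyp}

For $\lambda,\mu\in\R$, and with the Pauli matrices $\sigma_x,\sigma_z$, the
Hamiltonian on $\cH=\C^2\otimes\cF$ is
\[
 H(\lambda,\mu)=\sigma_z+\dG(\omega)+\sigma_x\otimes(\lambda\varphi(v)+\mu).
\]
Under Hypothesis~\ref{hA}, $\varphi(v)$ is infinitesimally $\dG(\omega)$-bounded. By
the Kato--Rellich theorem, $H(\lambda,\mu)$ and the two operators
\[
 h_x=\dG(\omega)+x(\lambda\varphi(v)+\mu),\qquad x=\pm1,
\]
on $\cF$ are therefore selfadjoint on the domain of $\dG(\omega)$ and bounded below.

As in \cite{HHS}, we rotate the spin by
$U=2^{-1/2}\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$ and set
\begin{equation}\label{Ht}
 \Ht(\lambda,\mu)=1+UH(\lambda,\mu)U^*=1-\sigma_x+D,\qquad D=h_{+1}\oplus h_{-1}.
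\end{equation}
We regard $\Psi=(\psi_1,\psi_2)\in\cH$ as the function on $\{\pm1\}$ with
$\Psi(1)=\sqrt2\psi_1$ and $\Psi(-1)=\sqrt2\psi_2$. Then
\[
 \ip{\Phi,\Psi}=\tfrac12\sum_{x=\pm1}\ip{\Phi(x),\Psi(x)},\qquad
 (\sigma_x\Psi)(\pm1)=\Psi(\mp1),\qquad (D\Psi)(x)=h_x\Psi(x).
\]
The free ground state $\Od=\binom01\otimes\Omega$ is mapped by $U$ to the constant
function with value $\Omega$, which we also call $\Omega$.

\subsection{Feynman--Kac--Nelson Formula}

\begin{hyp}\label{hB}
Hypothesis~\ref{hA} holds, and $\omega(k)=\omega(-k)$ and $v(k)=\overline{v(-k)}$
almost everywhere.
\end{hyp}

The spin process is $X_t=X_0(-1)^{N_t}$, where $N$ is a Poisson process of rate one
and $X_0$ is an independent uniform sign. Its expectation is denoted by $\EX$.

For the field, let $\cE=L^2(\R^{d+1},(\omega(k)^2+s^2)^{-1}dk\,ds)$. Under
Hypothesis~\ref{hB}, $\fh$ and $\cE$ are the complexifications of the real Hilbert
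spaces
\[
 \fr=\{f\in\fh:f(k)=\overline{f(-k)}\},\qquad
 \cR=\{F\in\cE:F(k,s)=\overline{F(-k,-s)}\}.
\]
Define $j_t:\fh\to\cE$ by $(j_tf)(k,s)=\pi^{-1/2}e^{-its}\omega(k)^{1/2}f(k)$. Then
$j_t\fr\subset\cR$, and the Fourier transform of the Cauchy density gives
\begin{equation}\label{jj}
 j_s^*j_t=e^{-|t-s|\omega}.
\end{equation}
In particular, the $j_t$ are isometries and are strongly continuous in $t$.

Let $\phi$ be the centered Gaussian process indexed by $\cR$ with
$\EE[\phi(F)\phi(G)]=\frac12\ip{F,G}$, on a probability space $\cQ$ whose
$\sigma$-algebra it generates. The Wiener--It\^o--Segal isomorphism is the unitary
$\Theta:\cF(\cE)\to L^2(\cQ)$ with
\begin{equation}\label{Theta}
 \Theta\eps(F)=\exp\bigl(\sqrt2\,\phi(F)-\tfrac12\|F\|^2\bigr),\qquad F\in\cR.
\end{equation}
We put $I_t=\Theta\Gamma(j_t):\cF\to L^2(\cQ)$ and, for a spin path $x$,
\[
 A_T(x)=\lambda\int_0^T\phi(j_tv)\,x_t\,dt+\mu\int_0^Tx_t\,dt .
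\]
Here we use a jointly measurable version of the $L^2$-continuous process
$t\mapsto\phi(j_tv)$. By Fubini's theorem, the first integral is jointly measurable
in path and field, and for each path it equals $\phi(\int_0^Tx_tj_tv\,dt)$ almost
surely.

The following is \cite[Theorem 2.4]{HHS}.

\begin{thm}[FKN Formula]\label{thm:FKN}
Assume Hypothesis~\ref{hB}. For all $\Phi,\Psi\in\cH$, $\lambda,\mu\in\R$ and
$T\ge0$,
\[
 \ip{\Phi,e^{-T\Ht(\lambda,\mu)}\Psi}
 =\EX\EE\Bigl[\overline{I_0\Phi(X_0)}\;e^{-A_T(X)}\;I_T\Psi(X_T)\Bigr],
\]
and the integrand is absolutely integrable.
\end{thm}

\begin{rem}\label{rem:A}
Hypothesis~\ref{hB} only serves to choose $\fr$ and $\cR$. The proof uses that their
complexifications are $\fh$ and $\cE$, that $v\in\fr$ and $j_t\fr\subset\cR$, and
that $\fr\cap\cD(\omega)$ is dense in $\fr$. Under Hypothesis~\ref{hA} alone, all of
this holds for
\[
 \fr=\{f:f=\theta\bar f\},\qquad \cR=\{F:F(k,s)=\theta(k)\overline{F(k,-s)}\},
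\]
where $\theta=v/\bar v$ on $\{v\ne0\}$ and $\theta=1$ elsewhere. With this choice,
Theorem~\ref{thm:FKN} holds under Hypothesis~\ref{hA}, which is all we assume from
now on.
\end{rem}

Integrating out the field leaves a continuous Ising model. Its interaction is
\[
 J(t)=\frac{\lambda^2}2\int_{\R^d}|v(k)|^2e^{-|t|\omega(k)}dk,
\]
which is $2\lambda^2W(t)$ in the notation of \cite{HHS}. We set
\[
 S_T=\frac12\int_0^T\!\!\int_0^TJ(t-s)X_sX_t\,ds\,dt,\qquad
 M_T=\int_0^TX_t\,dt,\qquad Z_T(\lambda,\mu)=\EX[e^{S_T-\mu M_T}],
\]
and $\av{Y}_T=Z_T^{-1}\EX[Ye^{S_T-\mu M_T}]$.

\begin{cor}\label{cor:Z}
We have $Z_T(\lambda,\mu)=\ip{\Omega,e^{-T\Ht(\lambda,\mu)}\Omega}
=e^{-T}\ip{\Od,e^{-TH(\lambda,\mu)}\Od}$.
\end{cor}

\subsection{Ground State Energy}

Let $E(\lambda,\mu)=\inf\sigma(H(\lambda,\mu))$.

\begin{lem}\label{lem:Bloch}
Let $\lambda,\mu\in\R$.
\begin{enumerate}
\item[(i)] $E(\lambda,\mu)+1=-\lim_{T\to\infty}T^{-1}\ln Z_T(\lambda,\mu)$.
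\item[(ii)] If $E(\lambda,\mu)$ is an eigenvalue of $H(\lambda,\mu)$, then it is
simple and its eigenvector is not orthogonal to $\Od$.
\end{enumerate}
\end{lem}

The next statement contains \cite[Theorems 2.10 and 2.11]{HHS}. We write
$\mathcal P_n$ for the set of partitions of $\{1,\dots,n\}$.

\begin{thm}\label{thm:der}
Suppose $E(\lambda,\mu)$ lies in the discrete spectrum of $H(\lambda,\mu)$. Then
$E(\lambda,\cdot)$ is real analytic near $\mu$, and for all $n\ge1$
\begin{align*}
 \partial_\mu^nE(\lambda,\mu)
 &=-\lim_{T\to\infty}\frac1T\,\partial_\mu^n\ln Z_T(\lambda,\mu)\\
 &=\lim_{T\to\infty}\frac1T\sum_{\mathfrak P\in\mathcal P_n}
 (-1)^{|\mathfrak P|+n}(|\mathfrak P|-1)!\prod_{B\in\mathfrak P}\av{M_T^{|B|}}_T .
\end{align*}
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{The FKN Formula}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:FKN}}]
For a path $x$ with jumps at $0<t_1<\dots<t_n<T$, let
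\[
 K(x)=e^{-(T-t_n)h_{x_{t_n}}}\cdots e^{-(t_2-t_1)h_{x_{t_1}}}e^{-t_1h_{x_0}},
\]
with $K(x)=e^{-Th_{x_0}}$ if there is no jump. If $h_{\pm1}\ge-c$, then
$\|K(x)\|\le e^{cT}$ for every path.

\medskip\noindent\emph{Step 1: The spin.}
Since $\sigma_x$ is bounded, \eqref{Ht} gives the norm convergent Dyson series of
strong integrals
\[
 e^{-T\Ht}=\sum_{n\ge0}\int_{0<t_1<\dots<t_n<T}
 e^{-t_1D}\sigma_xe^{-(t_2-t_1)D}\cdots\sigma_xe^{-(T-t_n)D}\;e^{-T}dt_1\cdots dt_n .
\]
The product of operators, applied to $\Psi$ and evaluated at $x_0$, is
$K(x)^*\Psi(x_T)$. The measures $e^{-T}dt_1\cdots dt_n$, $n\ge0$, form the law of
the jump times of $X$ in $[0,T]$. Hence
\begin{equation}\label{spin}
 \ip{\Phi,e^{-T\Ht}\Psi}=\EX\ip{K(X)\Phi(X_0),\Psi(X_T)}.
\end{equation}
It remains to show that, for a fixed path $x$ and all $\xi,\psi\in\cF$,
\begin{equation}\label{path}
 \ip{K(x)\xi,\psi}=\EE\bigl[\overline{I_0\xi}\,e^{-A_T(x)}I_T\psi\bigr].
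\end{equation}

\medskip\noindent\emph{Step 2: Exponential vectors.}
Let $f\in\fr\cap\cD(\omega)$ and $w=\lambda v/\sqrt2$. Define
\[
 F_t=j_0f-\int_0^tx_sj_sw\,ds\in\cR,\qquad f_t=j_t^*F_t,\qquad
 c_t=\frac{\|F_t\|^2-\|f\|^2}2-\mu\int_0^tx_s\,ds,
\]
and $u_t=e^{c_t}\eps(f_t)$. Adding exponents in \eqref{Theta} gives
$e^{-A_T(x)}I_0\eps(f)=e^{c_T}\Theta\eps(F_T)$. Since
$I_T^*=\Gamma(j_T^*)\Theta^*$, it follows that
\begin{equation}\label{shift}
 I_T^*\bigl(e^{-A_T(x)}I_0\eps(f)\bigr)=u_T .
\end{equation}
Let $[p,q]$ be one of the intervals into which the jumps divide $[0,T]$. By
\eqref{jj},
\[
 f_t=e^{-(t-p)\omega}f_p-x_p\,\frac{1-e^{-(t-p)\omega}}{\omega}\,w,\qquad t\in[p,q].
\]
By induction over these intervals, $f_t\in\cD(\omega)$ for all $t$. On $(p,q)$ we
have
\[
 \dot f_t=-\omega f_t-x_pw,\qquad
 \dot c_t=-x_p\ip{j_tw,F_t}-x_p\mu=-x_p(\ip{w,f_t}+\mu).
\]
Therefore Lemma~\ref{lem:exp}(i) yields
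\[
 \dot u_t=\bigl(\dot c_t+a^\dagger(\dot f_t)\bigr)u_t
 =-\bigl(x_pa(w)+x_p\mu+\dG(\omega)+x_pa^\dagger(w)\bigr)u_t=-h_{x_p}u_t .
\]
Thus the continuous function $t\mapsto e^{-(q-t)h_{x_p}}u_t$ is constant on $[p,q]$,
that is, $u_q=e^{-(q-p)h_{x_p}}u_p$. As $u_0=\eps(f)$, we obtain $u_T=K(x)\eps(f)$.
Together with \eqref{shift}, this is \eqref{path} for $\xi=\eps(f)$ and every $\psi$.

\medskip\noindent\emph{Step 3: All vectors.}
If $I_T\psi$ is bounded, then $e^{-A_T(x)}I_T\psi\in L^2(\cQ)$, because $A_T(x)$ is
Gaussian. Both sides of \eqref{path} are then continuous in $\xi$, so \eqref{path}
holds for all $\xi$ by Lemma~\ref{lem:exp}(ii).

By Lemma~\ref{lem:Q}, each $I_t$ is an isometry onto the $L^2$-space of a
sub-$\sigma$-algebra. We may therefore take truncations, moduli and positive parts
within its range. If $I_0\xi\ge0$ and $I_T\psi\ge0$, we replace $I_T\psi$ by
$\min\{I_T\psi,m\}$ and let $m\to\infty$; monotone convergence gives \eqref{path}.
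Sesquilinearity extends it to all $\xi,\psi$. Finally, \eqref{path} for the moduli
shows
\[
 \EE\bigl[|I_0\xi|\,e^{-A_T(x)}\,|I_T\psi|\bigr]\le e^{cT}\|\xi\|\|\psi\|
\]
uniformly in $x$. This is the asserted integrability, and \eqref{spin} and
\eqref{path} prove the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:Z}}]
Take $\Phi=\Psi=\Omega$ in Theorem~\ref{thm:FKN} and use $I_t\Omega=1$. Given $X$,
the variable $A_T(X)$ is Gaussian with mean $\mu M_T$ and, by \eqref{jj}, variance
$2S_T$. Hence $\EE[e^{-A_T(X)}]=e^{S_T-\mu M_T}$.
\end{proof}

\subsection{Derivatives of the Ground State Energy}

We call $\Psi\in\cH$ real, nonnegative or bounded if both functions $I_t\Psi(\pm1)$
are. By Lemma~\ref{lem:Q}, neither these properties nor the bound depend on $t$. The
next proof is the usual Perron--Frobenius argument, read off from the FKN formula.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:Bloch}}]
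(i) Let $E_0$ be the bottom of the support of the spectral measure of $\Ht$ in the
vector $\Omega$. By Corollary~\ref{cor:Z}, $Z_T$ is the Laplace transform of this
measure, so $Z_T\le e^{-TE_0}$ and $-T^{-1}\ln Z_T\to E_0$. If $\Psi$ is bounded by
$m$, Theorem~\ref{thm:FKN} gives
\[
 \ip{\Psi,e^{-T\Ht}\Psi}\le m^2Z_T\le m^2e^{-TE_0}\qquad\text{for all }T.
\]
So the spectral measure of $\Psi$ is supported in $[E_0,\infty)$. Bounded vectors
are dense, whence $E_0=\inf\sigma(\Ht)=E+1$.

(ii) It suffices to show that $\Psi=0$ whenever $\Ht\Psi=E_0\Psi$ and
$\Psi\perp\Omega$. By Theorem~\ref{thm:FKN}, the semigroup preserves real vectors, so
we may assume that $\Psi$ is real. Split it into positive and negative parts,
$\Psi=\Psi_+-\Psi_-$. The vector $|\Psi|=\Psi_++\Psi_-$ has the same norm as $\Psi$,
so
\[
 4\ip{\Psi_+,e^{-T\Ht}\Psi_-}
 =\ip{|\Psi|,e^{-T\Ht}|\Psi|}-\ip{\Psi,e^{-T\Ht}\Psi}\le0 .
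\]
The FKN weight is strictly positive, so $I_0\Psi_+(X_0)\,I_T\Psi_-(X_T)=0$ almost
surely. The FKN formula for $\lambda=\mu=0$ now gives
$\ip{\Psi_+,e^{-T\Ht(0,0)}\Psi_-}=0$. Since $\Ht(0,0)\ge0$ has kernel $\C\Omega$,
letting $T\to\infty$ yields $\ip{\Psi_+,\Omega}\ip{\Omega,\Psi_-}=0$. The two factors
are equal, because $\Psi\perp\Omega$. Hence both vanish, and $\Psi_\pm=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:der}}]
For $z\in\C$ let $L(z)=\Ht(\lambda,\mu)+z\sigma_z$. By Lemma~\ref{lem:Bloch}(ii), the
lowest eigenvalue of $L(0)$ is simple. Let $\delta>0$ be its distance to the rest of
the spectrum. By analytic perturbation theory \cite[Section XII.2]{RS}, an isolated
simple eigenvalue and its Riesz projection continue to holomorphic functions
$\eta(z)$ and $P(z)$ near $z=0$, and $P(z)$ commutes with $L(z)$.

If $\psi\in\cD(L(0))\cap\ker P(z)$, then $P(0)\psi=(P(0)-P(z))\psi$. For $z$ in a
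small closed disc around $0$, this gives
\[
 \operatorname{Re}\ip{\psi,(L(z)-\eta(z))\psi}
 \ge\bigl(\delta-\delta\|P(z)-P(0)\|^2-|z|-|\eta(z)-\eta(0)|\bigr)\|\psi\|^2
 \ge\tfrac\delta2\|\psi\|^2 .
\]
We apply this to $\psi_T=e^{-T(L(z)-\eta(z))}(1-P(z))\Omega$ and find
$\frac d{dT}\|\psi_T\|^2\le-\delta\|\psi_T\|^2$. Hence the holomorphic functions
\[
 q_T(z)=e^{T\eta(z)}\ip{\Omega,e^{-TL(z)}\Omega}
 =\ip{\Omega,P(z)\Omega}+\ip{\Omega,\psi_T}
\]
converge to $\ip{\Omega,P(z)\Omega}$ uniformly on the disc. The limit is positive at
$z=0$, by Lemma~\ref{lem:Bloch}(ii). On a smaller disc and for large $T$, the
principal logarithm of $q_T$ is thus holomorphic and bounded uniformly in $T$. For
real $z$ it satisfies
\[
 \tfrac1T\log q_T(z)=\eta(z)+\tfrac1T\ln Z_T(\lambda,\mu+z).
\]
By Cauchy's estimates, the left side and each of its derivatives tend to zero in the
interior of the disc. Lemma~\ref{lem:Bloch}(i) then gives
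$\eta(z)=E(\lambda,\mu+z)+1$, and the first equality follows. The second is
Fa\`a di Bruno's formula for the logarithm, combined with
$\partial_\mu^mZ_T=(-1)^mZ_T\av{M_T^m}_T$.
\end{proof}

\section{Existence of Ground States}\label{sec:gs}

In this section $\mu=0$. From the preceding results we use only
Corollary~\ref{cor:Z} and Lemma~\ref{lem:Bloch}. Set
\[
 \kappa=\int_\R J(t)\,dt=\lambda^2\|\omega^{-1/2}v\|^2 .
\]

\begin{thm}\label{thm:gs}
Assume Hypothesis~\ref{hA} and $\kappa<1$. Then $E(\lambda,0)$ is a simple eigenvalue
of $H(\lambda,0)$, and the normalized ground state $\psi$ satisfies
\[
 |\ip{\Od,\psi}|^2\ge e^{-C},\qquad C=\frac{\kappa}{4e(1-\kappa)} .
\]
\end{thm}

\begin{rem}
This contains \cite[Theorem 4.1]{HHS}, where the dispersion relation is called $\nu$.
That theorem assumes in addition that it is even, locally H\"older continuous and
tends to infinity, and it imposes further conditions on $v$. The explicit range
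stated in \cite{BHKP}, for continuous $\omega$ with isolated zeros, is $\kappa<2/5$ in
the present normalization.
\end{rem}

The proof rests on a bound for the two-point function.

\begin{lem}\label{lem:two}
If $\kappa<1$, there is an even function $g\ge0$ with $\int_\R g=(1-\kappa)^{-1}$
such that
\[
 0\le\av{X_aX_b}_T\le g(a-b)\qquad\text{for all }T>0\text{ and }a,b\in[0,T].
\]
\end{lem}

\begin{proof}
Let $g_0(t)=e^{-2|t|}$, so that $\int g_0=1$ and $\EX[X_sX_t]=g_0(t-s)$. Since $N$
has independent increments,
\[
 \EX[X_{r_1}\cdots X_{r_{2m}}]=\prod_{i=1}^mg_0(r_{2i}-r_{2i-1})>0
 \qquad\text{for }r_1\le\dots\le r_{2m}.
\]
For arbitrary times $a,t_1,\dots,t_{2n+1}\ge0$, it follows that
\begin{equation}\label{gauss}
 \EX\Bigl[X_a\prod_iX_{t_i}\Bigr]
 \le\sum_{l=1}^{2n+1}g_0(a-t_l)\,\EX\Bigl[\prod_{i\ne l}X_{t_i}\Bigr].
\end{equation}
Indeed, sorting all $2n+2$ times pairs $a$ with some $t_l$, and deleting this pair
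leaves the other pairs unchanged. So the $l$-th term already equals the left side,
and all other terms are positive.

Now write $\EX[X_aX_bS_T^n]$ as an integral of such moments against products of
$J\ge0$, and apply \eqref{gauss}. The partner of $a$ is either $b$ or one of the $2n$
integration variables, and the latter all contribute equally. Hence, for $n\ge1$,
\[
 0\le\EX[X_aX_bS_T^n]\le g_0(a-b)\EX[S_T^n]
 +n\int_0^T\!\!\int_0^Tg_0(a-s)J(s-t)\,\EX[X_tX_bS_T^{n-1}]\,ds\,dt .
\]
For $n=0$ this holds without the last term. We divide by $n!\,Z_T$ and sum over $n$,
which is allowed because $S_T$ is bounded. For fixed $b$, let $G(a)=\av{X_aX_b}_T$ on
$[0,T]$ and $G=0$ elsewhere. We obtain
\[
 0\le G\le g_0(\cdot-b)+\rho*G,\qquad\text{where }\rho=g_0*J\ge0,\quad
 \int_\R\rho=\kappa .
\]
Since $G\le1$, we have $\rho^{*n}*G\le\kappa^n\to0$. Iteration therefore proves the
claim with $g=\sum_{n\ge0}\rho^{*n}*g_0$.
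\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gs}}]
Split $S_{2T}=S_T+S_T'+R$, where $S_T'$ is the contribution of the square $[T,2T]^2$
and
\[
 R=\int_0^T\!ds\int_T^{2T}\!dt\;J(t-s)X_sX_t .
\]
A product $X_sX_t$ depends only on the jumps between $s$ and $t$. So $S_T$ and $S_T'$
are independent and have the same law, and Jensen's inequality gives
\[
 Z_T^2=\EX[e^{S_{2T}-R}]=Z_{2T}\av{e^{-R}}_{2T}\ge Z_{2T}\,e^{-\av{R}_{2T}} .
\]
From $re^{-r\omega}\le(e\omega)^{-1}$ we get $rJ(r)\le\kappa/(2e)$ for $r\ge0$. Thus
Lemma~\ref{lem:two} yields
\[
 \av{R}_{2T}\le\int_0^\infty rJ(r)g(r)\,dr
 \le\frac{\kappa}{2e}\cdot\frac1{2(1-\kappa)}=C .
\]
We have shown $e^CZ_{2T}\le(e^CZ_T)^2$ for all $T$. Iterating this and using
Lemma~\ref{lem:Bloch}(i), we find with $E=E(\lambda,0)$
\[
 e^CZ_T\ge\lim_{n\to\infty}\bigl(e^CZ_{2^nT}\bigr)^{2^{-n}}=e^{-T(E+1)} .
\]
By Corollary~\ref{cor:Z}, this says $\ip{\Od,e^{-T(H(\lambda,0)-E)}\Od}\ge e^{-C}$.
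As $T\to\infty$, the left side converges to the squared norm of the projection of
$\Od$ onto $\ker(H(\lambda,0)-E)$. This kernel is therefore nontrivial. It is
one-dimensional by Lemma~\ref{lem:Bloch}(ii).
\end{proof}

\begin{rem}
Spin-flip symmetry gives $\av{M_T}_T=0$, and Lemma~\ref{lem:two} gives
$\av{M_T^2}_T\le T/(1-\kappa)$. Whenever $\kappa<1$ and Theorem~\ref{thm:der} applies
at $\mu=0$, we thus have $|\partial_\mu^2E(\lambda,0)|\le(1-\kappa)^{-1}$. This is an
explicit form of the mass-independent bound in \cite[Corollary 2.14]{HHS}.
\end{rem}

\appendix
\section{Fock Space and $\cQ$-Space}\label{app}

The following facts are standard, see \cite[Sections 19 and 20]{Par} and
\cite[Chapters 2--4]{Jan}. We recall the reasons.

\begin{lem}\label{lem:exp}\
\begin{enumerate}
\item[(i)] The map $f\mapsto\eps(f)$ is differentiable, with derivative
$g\mapsto a^\dagger(g)\eps(f)$. We have $a(g)\eps(f)=\ip{g,f}\eps(f)$, and
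$\Gamma(B)\eps(f)=\eps(Bf)$ for contractions $B$. If $f\in\cD(\omega)$, then
$\eps(f)\in\cD(\dG(\omega))$ and $\dG(\omega)\eps(f)=a^\dagger(\omega f)\eps(f)$.
\item[(ii)] The vectors $\eps(f)$ with $f\in\fr\cap\cD(\omega)$ span a dense subspace
of $\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
The identities in (i) hold in each $n$-particle sector by definition, and the factors
$1/\sqrt{n!}$ make all series converge locally uniformly. For (ii), differentiating
$s\mapsto\eps(sf)$ at $s=0$ shows that the closed span contains $f^{\otimes n}$. By
polarization it contains all symmetric products of vectors from $\fr\cap\cD(\omega)$,
and the complex span of the latter set is dense in $\fh$.
\end{proof}

\begin{lem}\label{lem:Q}
Let $\Sigma_t$ be the $\sigma$-algebra generated by $\phi(j_tf)$, $f\in\fr$. Then
$I_t$ is an isometry of $\cF$ onto $L^2(\cQ,\Sigma_t)$. For each $\psi\in\cF$, the law
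of $I_t\psi$ does not depend on $t$.
\end{lem}

\begin{proof}
The map $I_t$ is an isometry because $j_t$ is. By \eqref{Theta} and
Lemma~\ref{lem:exp}(ii), its range is the closed span of the functions
$e^{\phi(j_tf)}$, $f\in\fr$. The exponentials of a linear space of centered Gaussian
variables are total in the $L^2$-space of the $\sigma$-algebra they generate
\cite[Chapter 2]{Jan}, which identifies the range. The covariance of
$(\phi(j_tf))_{f\in\fr}$ does not depend on $t$. So the last claim holds for linear
combinations of the $\eps(f)$, $f\in\fr$, and it passes to $L^2$-limits.
\end{proof}

\end{document}
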